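\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\N{{\mathbb N}}
\def\G{{\mathcal G}}

\begin{document}
\title[Relative pressure and compensation functions]{Relative pressure and compensation functions: an elementary proof of Yayama's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a one-block factor map on an irreducible shift of finite type, and let $f\in C(X)$. Yayama characterized the functions $h\in C(Y)$ whose integrals against invariant measures agree with those of the relative pressure function of $f$. Her conditions involve periodic points, compensation functions and asymptotic additivity. We prove this theorem by counting words. We do not use the relativised variational principle, Walters' characterization of compensation functions, the Petersen--Shin theorem or the subadditive ergodic theorem. The proof also shows that the relative pressure function of a continuous compensation function vanishes at every point.
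\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Subadditive sequences of continuous functions have their own thermodynamic formalism \cite{CFH}. For the asymptotically additive sequences of Feng and Huang \cite{FH}, a theorem of Cuneo \cite{Cu} reduces the formalism to that of a single continuous function. Factor maps give subadditive sequences for which this reduction may or may not be possible.

Let $\pi:X\to Y$ be a factor map between subshifts and let $f\in C(X)$. The \emph{relative pressure function} of $f$ is
\begin{equation}\label{relp}
P(\sigma_X,\pi,f)(y)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_nf(x)},
\end{equation}
where $E$ runs over the $(n,\delta)$-separated subsets of the fibre $\pi^{-1}y$. It need not be continuous, which leads to the following question.

\smallskip
\noindent\underline{Question 1.} Which $h\in C(Y)$ satisfy $\int P(\sigma_X,\pi,f)\,dm=\int h\,dm$ for all invariant probability measures $m$ on $Y$?
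\smallskip

Walters \cite{W2} showed that this happens exactly when $f-h\circ\pi$ is a compensation function, a notion due to Boyle and Tuncel \cite{BT}. For $f=0$ and maps between irreducible shifts of finite type, Shin \cite{Sh} gave a criterion involving only periodic points. Yayama \cite[Theorem 6.2]{Y1} treated every continuous $f$ on an irreducible shift of finite type and every subshift factor $Y$. She also proved that the criterion is equivalent to $\|\log g_n-S_nh\|_\infty=o(n)$, where $g_n(y)$ is the weighted number of preimages of the word $y_1\dots y_n$. We know of no other proof of the full statement. Related later work includes \cite{Y2}, on explicit potentials and Gibbs measures, and \cite{HS}, on periodic data of sequences assumed to be almost additive.

In this paper we give a simpler proof of Yayama's theorem (Theorem \ref{main}). The proof in \cite{Y1} combines a construction of periodic points and a general criterion for asymptotic additivity with four imported results:
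\begin{itemize}
\item the relativised variational principle of Ledrappier and Walters \cite{LW};
\item Walters' characterization of compensation functions \cite{W2};
\item the theorem of Petersen and Shin \cite{PS} (see also Feng \cite{Fe}) that (\ref{relp}) equals the growth rate of $g_n$ almost everywhere;
\item Kingman's subadditive ergodic theorem.
\end{itemize}
We keep the construction of periodic points and use none of the rest. Besides compactness and Fekete's lemma, we need only Birkhoff's theorem, to identify $\int h\,dm$, and the classical variational principle, to match the two usual ways of defining a compensation function.

The obstacle to a direct argument is that $g_n(y)$ counts all preimages of $y_1\dots y_n$, whereas (\ref{relp}) sees only those which extend to a preimage of $y$. The two growth rates can differ at individual points \cite{PS}. Our main observation (Lemma \ref{tail}) is that the infinite tail of $y$ can be replaced by a word of bounded length which selects exactly the same preimages. A uniform estimate for words is therefore also a uniform estimate for fibres, and no almost everywhere comparison is needed.

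Section \ref{back} expresses all the quantities involved through one partition function. Section \ref{lemmas} contains three short lemmas and Section \ref{relation} proves the theorem. Section \ref{apli}, which that proof does not use, recovers related results of \cite{Y1} and \cite{PS}.

\section{Background}\label{back}
\subsection{Shift spaces}
We follow the conventions of \cite{Y1}. Subshifts are one-sided and have finite alphabets. We write $\sigma$ for the shift and $S_nF=\sum_{i=0}^{n-1}F\circ\sigma^i$. The set of words occurring in $X$ is $B(X)$, those of length $n$ form $B_n(X)$, and $[a]$ is the set of points beginning with $a$. The invariant Borel probability measures form $M(X,\sigma_X)$.

From now on $X$ is an irreducible one-step shift of finite type on $L$ symbols. Thus a sequence lies in $X$ as soon as all its $2$-blocks lie in $B_2(X)$. Moreover, for any symbols $s,t$ there is a possibly empty word $c$ with $tcs\in B(X)$ and $|c|\le L$. The map $\pi:X\to Y$ is a one-block factor map onto a subshift $Y$, and we apply it to words letter by letter.

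\subsection{Partition functions and sequences of continuous functions}
For $F\in C(X)$ and a nonempty set $K\subseteq X$ put
\[
Z_n(F,K)=\sum_{a\in B_n(X)}\ \sup_{x\in[a]\cap K}e^{S_nF(x)},\qquad
P(F,K)=\limsup_{n\to\infty}\frac1n\log Z_n(F,K),
\]
where $\sup\emptyset=0$. This is the upper capacity pressure of $K$ (see \cite{Pe}). The definition and the facts up to (\ref{var}) apply to any subshift.

The sum $Z_n(F,K)$ is increasing and subadditive in $K$. Hence $P(F,K\cup K')$ is the larger of $P(F,K)$ and $P(F,K')$. Cutting each word after $n$ letters gives
\begin{equation}\label{sub}
Z_{n+m}(F,K)\le Z_n(F,K)\,Z_m(F,\sigma^nK).
\end{equation}
So, by Fekete's lemma,
\begin{equation}\label{inf}
P(F,K)=\inf_{n\in\N}\frac1n\log Z_n(F,K)\qquad\text{if }\sigma K\subseteq K.
\end{equation}
Let $M_n(F)$ be the largest value of $e^{S_nF(x)-S_nF(x')}$ over points $x,x'$ with the same first $n$ letters. By uniform continuity,
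\begin{equation}\label{var}
\log M_n(F)=o(n).
\end{equation}

The objects in the theorem correspond to three choices of $K$.

\emph{The whole space.} The number $P(F,X)$ is the topological pressure. We call $F\in C(X)$ a \emph{compensation function} for $\pi$ if
\[
P(F+\phi\circ\pi,X)=P(\phi,Y)\qquad\text{for all }\phi\in C(Y).
\]
In \cite{Y1} both sides are written as suprema over measures. The two forms agree by the classical variational principle $P(F,X)=\sup\{h_\mu(\sigma)+\int F\,d\mu:\mu\in M(X,\sigma_X)\}$ \cite[Theorem 9.10]{W1}.

\emph{A fibre.} For each small $\delta$ there is $r\ge0$ such that, for all $n$, two points are $(n,\delta)$-separated in the usual metric exactly when their prefixes of length $n+r$ differ. The supremum in (\ref{relp}) therefore lies between $Z_n(f,\pi^{-1}y)$ and $L^rZ_n(f,\pi^{-1}y)$, and
\[
P(\sigma_X,\pi,f)(y)=P(f,\pi^{-1}y)\qquad\text{for all }y\in Y.
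\]
This function is bounded. It is Borel because $y\mapsto Z_n(f,\pi^{-1}y)$ is upper semicontinuous.

\emph{The preimage of a cylinder.} The sequence $\G=\{\log g_n\}_{n=1}^\infty$ associated to $f$ in \cite{Y1} is given by
\[
g_n(y)=Z_n(f,\pi^{-1}[y_1\dots y_n]).
\]
It is called \emph{asymptotically additive} if for each $\epsilon>0$ some $\rho\in C(Y)$ satisfies $\limsup_n\frac1n\|\log g_n-S_n\rho\|_\infty<\epsilon$.

\section{Partition functions over fibres, words and periodic points}\label{lemmas}
In this section we compare the three choices. Fix $F\in C(X)$, and write $M_n=M_n(F)$ and $D=Le^{\|F\|_\infty}$. Give $a\in B_n(X)$ the weight $\omega(a)=\max_{[a]}e^{S_nF}$. For $u\in B_n(Y)$ and $y\in Y$ put
\begin{gather*}
G(u)=Z_n(F,\pi^{-1}[u])=\sum_{\pi(a)=u}\omega(a),\\
R(y)=P(F,\pi^{-1}y),\qquad Q(y)=\limsup_{n\to\infty}\frac1n\log G(y_1\dots y_n).
\end{gather*}
Monotonicity in $K$ gives $R\le Q$. Clearly $G(u)\le D^{|u|}$, and (\ref{sub}) gives $G(uv)\le G(u)G(v)$. It also gives $Z_{n+1}(F,\pi^{-1}y)\le D\,Z_n(F,\pi^{-1}\sigma y)$, so $R\le R\circ\sigma$. Hence $R$ is constant on each periodic orbit $O\subseteq Y$. Since $\pi^{-1}O$ is a finite union of fibres,
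\begin{equation}\label{orbit}
R(z)=P(F,\pi^{-1}O)\qquad\text{for all }z\in O.
\end{equation}

The first lemma passes from fibres to words.

\begin{lemma}\label{tail}
There is $k\in\N$ with the following property. For every $y\in Y$ and every prefix $u=y_1\dots y_n$, there is $v\in B_k(Y)$ such that $uv\in B(Y)$ and
\[
\frac{G(uv)}{D^kM_n}\le Z_n(F,\pi^{-1}y)\le G(u).
\]
\end{lemma}
\begin{rem}
The word $v$ need not be $y_{n+1}\dots y_{n+k}$. The finiteness used in the proof is familiar from the subset construction for sofic shifts \cite[Chapter 3]{LM}.
\end{rem}
\begin{proof}
For $E\subseteq Y$ let $I(E)=\{x_1:x\in\pi^{-1}E\}$. For each $y'\in Y$ the finite sets $I([y'_1\dots y'_j])$ decrease with $j$, and by compactness they equal $I(\{y'\})$ for all large $j$. The set $I(\{y'\})$ takes at most $2^L$ values. Choose one point for each value, and take $k$ large enough for these finitely many points. Then every $I(\{y'\})$ equals $I([v])$ for some $v\in B_k(Y)$.

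Given $y$ and $n$, choose $v\in B_k(Y)$ with $I([v])=I(\{\sigma^ny\})$. Let $W$ be the set of preimages of $u$ which can be followed in $X$ by a symbol of this common set. Since $X$ is one-step, $W$ is both the set of $n$-prefixes of points of $\pi^{-1}y$ and the set of $n$-prefixes of preimages of $uv$. As $\pi^{-1}y$ is nonempty, $uv\in B(Y)$. Moreover,
\[
G(uv)\le D^k\sum_{a\in W}\omega(a)\le D^kM_n\,Z_n(F,\pi^{-1}y).
\]
The remaining inequality holds because $\pi^{-1}y\subseteq\pi^{-1}[u]$.
\end{proof}

The second lemma passes from words to periodic points.

\begin{lemma}\label{close}
For every $u\in B_n(Y)$ there are $p\in\N$ and $z\in Y$ with $\sigma^pz=z$ and
\[
\frac{G(u)}{L^2D^LM_n}\le e^{pR(z)}\le e^{pQ(z)}\le D^LG(u).
\]
\end{lemma}
\begin{rem}
The point $z$ is the one constructed by Yayama in the proof of \cite[Theorem 6.2]{Y1}, where the count is used to estimate $g_n(z)$. We use it to estimate the fibre pressure $R(z)$ itself.
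\end{rem}
\begin{proof}
Sort the preimages of $u$ by their first and last symbols. Some class $W$, with first symbol $s$ and last symbol $t$, has total weight at least $G(u)/L^2$. Choose $c$ with $tcs\in B(X)$ and $|c|\le L$. Put $p=n+|c|$ and $z=(u\,\pi(c))^\infty$.

For $a^1,\dots,a^j\in W$, the sequence $(a^1c\,a^2c\cdots a^jc)^\infty$ lies in $X$ and is mapped to $z$. Different choices give different prefixes of length $jp$. Hence
\[
Z_{jp}(F,\pi^{-1}z)\ge\Big(\sum_{a\in W}\frac{\omega(a)}{M_nD^L}\Big)^j\ge\Big(\frac{G(u)}{L^2D^LM_n}\Big)^j.
\]
On the other hand, submultiplicativity gives $G(z_1\dots z_{jp+r})\le(D^LG(u))^jD^p$ for $0\le r<p$. Take $j$-th roots and let $j\to\infty$.
\end{proof}

The third lemma passes from the whole space to an invariant subset. It is the standard zero temperature limit, and it holds on any subshift.

\begin{lemma}\label{zero}
Let $\psi\in C(X)$ be nonnegative, and suppose that its zero set $K$ is nonempty and satisfies $\sigma K\subseteq K$. Then $\inf_{t>0}P(F-t\psi,X)=P(F,K)$.
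\end{lemma}
\begin{proof}
As $t\to\infty$, the continuous functions $e^{S_n(F-t\psi)}$ decrease to $e^{S_nF}\mathbf 1_K$. By compactness, their maxima on a cylinder decrease to the supremum of the limit function on that cylinder. Thus $\inf_tZ_n(F-t\psi,X)=Z_n(F,K)$ for each $n$. Now apply (\ref{inf}) and exchange the infima over $t$ and $n$.
\end{proof}

\section{Compensation functions and asymptotically additive sequences}\label{relation}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a one-block factor map from an irreducible shift of finite type onto a subshift. Let $f\in C(X)$ and $h\in C(Y)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $P(\sigma_X,\pi,f-h\circ\pi)(y)=0$ for every periodic point $y\in Y$.
\item[(i$'$)] $\frac1n\log\big(g_n(y)/e^{S_nh(y)}\big)\to0$ for every periodic point $y\in Y$.
\item[(ii)] $f-h\circ\pi$ is a compensation function for $\pi$.
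\item[(iii)] $\frac1n\log\big(g_n(y)/e^{S_nh(y)}\big)\to0$ for every $y\in Y$.
\item[(iv)] $\frac1n\|\log(g_n/e^{S_nh})\|_\infty\to0$; in particular, $\G$ is asymptotically additive.
\item[(v)] $\int P(\sigma_X,\pi,f)\,dm=\int h\,dm$ for every $m\in M(Y,\sigma_Y)$.
\item[(vi)] $P(\sigma_X,\pi,f-h\circ\pi)(y)=0$ for every $y\in Y$.
\end{enumerate}
\end{thm}
\begin{rem}
The equivalence of (i)--(v) is \cite[Theorem 6.2]{Y1}, where (i) and (i$'$) form a single item. Statement (vi) is an addition. Walters' characterization gives it almost everywhere for each invariant measure.
\end{rem}
\begin{proof}
Apply Section \ref{lemmas} to $F=f-h\circ\pi$, so that $R=P(\sigma_X,\pi,f-h\circ\pi)$. Put
\[
\epsilon_n=\max_{u\in B_n(Y)}|\log G(u)|.
\]
The numbers $G(y_1\dots y_n)$ and $g_n(y)/e^{S_nh(y)}$ agree up to a factor $M_n(h)$. By (\ref{var}), statement (iv) says that $\epsilon_n=o(n)$, and (i$'$) implies that $Q$ vanishes at periodic points. The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i$'$) are trivial.

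\smallskip
(i) or (i$'$) $\Rightarrow$ (iv). Under either assumption, one of the two middle terms in Lemma \ref{close} equals $1$. So $D^{-L}\le G(u)\le L^2D^LM_n$ for all $u\in B_n(Y)$, and $\epsilon_n=o(n)$.

\smallskip
(iv)$\Rightarrow$(ii). Let $\phi\in C(Y)$. Grouping the words of $X$ by their images gives
\[
e^{-\epsilon_n}M_n(\phi)^{-1}Z_n(\phi,Y)\le Z_n(F+\phi\circ\pi,X)\le e^{\epsilon_n}Z_n(\phi,Y).
\]
Hence $P(F+\phi\circ\pi,X)=P(\phi,Y)$.

\smallskip
(ii)$\Rightarrow$(i). Let $z\in Y$ be periodic with orbit $O$, and let $\psi\in C(Y)$ be the distance to $O$. By (\ref{orbit}) and Lemma \ref{zero}, applied on $X$ and on $Y$,
\[
R(z)=\inf_{t>0}P(F-t\psi\circ\pi,X)=\inf_{t>0}P(-t\psi,Y)=P(0,O).
\]
The last number is $0$ because $O$ is finite.

\smallskip
(iv)$\Rightarrow$(vi). By Lemma \ref{tail}, every $y\in Y$ satisfies
\[
-\epsilon_{n+k}-\log(D^kM_n)\le\log Z_n(F,\pi^{-1}y)\le\epsilon_n.
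\]
Both bounds are $o(n)$, so $R(y)=0$.

\smallskip
(vi)$\Rightarrow$(v)$\Rightarrow$(i). We have $Z_n(f,\pi^{-1}y)=e^{S_nh(y)}Z_n(F,\pi^{-1}y)$. For $m\in M(Y,\sigma_Y)$, Birkhoff's theorem says that $S_nh/n$ converges $m$-almost everywhere to a function with integral $\int h\,dm$. Therefore (v) says that $\int R\,dm=0$ for all $m\in M(Y,\sigma_Y)$. This follows from (vi). It implies (i): take for $m$ the uniform measure on a periodic orbit, where $R$ is constant.
\end{proof}

\section{Applications}\label{apli}
We end with three known results which follow quickly from the theorem or from the arguments above.

\subsection{Existence of $h$ and factors of weak Gibbs measures}
A measure $\mu\in M(X,\sigma_X)$ is \emph{weak Gibbs} for $f$ if $\log\mu[x_1\dots x_n]=S_nf(x)-nP(f,X)+o(n)$ uniformly in $x$. The next statement and its deduction are from \cite[Sections 6 and 7]{Y1}.

\begin{coro}
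Some $h\in C(Y)$ satisfies the conditions of Theorem \ref{main} if and only if $\G$ is asymptotically additive. If $f$ has an invariant weak Gibbs measure $\mu$, this holds if and only if $\pi\mu$ is weak Gibbs for a continuous function.
\end{coro}
\begin{proof}
Cuneo's theorem \cite[Theorem 1.2]{Cu} states that if a sequence $\{\log g_n\}$ of continuous functions is asymptotically additive, then $\|\log g_n-S_nh\|_\infty=o(n)$ for some continuous $h$. With (iv), this gives the first claim.

Summing the weak Gibbs estimate over the preimages of a word gives, uniformly in $y$,
\[
\log\pi\mu[y_1\dots y_n]=\log g_n(y)-nP(f,X)+o(n).
\]
If $h$ exists, then (ii) with $\phi=h$ gives $P(f,X)=P(h,Y)$, and (iv) shows that $\pi\mu$ is weak Gibbs for $h$. Conversely, if $\pi\mu$ is weak Gibbs for $\phi$, then $h=\phi-P(\phi,Y)+P(f,X)$ satisfies (iv).
\end{proof}

\subsection{The two definitions of relative pressure}
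The argument for Lemma \ref{tail} also proves the almost everywhere identity that it replaces.

\begin{coro}[\cite{PS,Fe}]
For $f\in C(X)$ and $m\in M(Y,\sigma_Y)$, the identity $P(\sigma_X,\pi,f)=\lim_n\frac1n\log g_n$ holds $m$-almost everywhere.
\end{coro}
\begin{proof}
Take $F=f$. By Kingman's theorem the limit exists almost everywhere, and it equals $Q\ge R$. The closed sets $Y_k=\{y:I([y_1\dots y_k])=I(\{y\})\}$ cover $Y$. By Poincar\'e recurrence, for almost every $y$ there is $k$ such that $\sigma^ny\in Y_k$ for infinitely many $n$. For these $n$, the proof of Lemma \ref{tail} applies with $v=y_{n+1}\dots y_{n+k}$ and gives $g_{n+k}(y)\le D^kM_nZ_n(f,\pi^{-1}y)$. Hence $Q\le R$ almost everywhere.
\end{proof}

\subsection{General subadditive sequences}
The criterion \cite[Theorem 4.1]{Y1} takes a lower bound like the one in the proof of Lemma \ref{close} as a hypothesis. Its proof becomes short if, as in that lemma, one passes to the limit along the periodic point first.

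\begin{prop}
Let $f_n$ be positive continuous functions on any subshift $\Sigma$, with $f_{n+m}\le e^Cf_n\cdot(f_m\circ\sigma^n)$ for a constant $C$. Assume that the oscillation of $\log f_n$ on cylinders of length $n$ is uniformly $o(n)$. Assume also that there are $k\in\N$ and $\theta_n>0$ with $\log\theta_n=o(n)$ such that, for all large $n$ and all $u\in B_n(\Sigma)$, some point $z=(uw)^\infty\in\Sigma$ with $|w|\le k$ satisfies
\[
f_{j|uw|}(z)\ge\big(\theta_n\max_{[u]}f_n\big)^j\qquad\text{for all }j\in\N.
\]
For $h\in C(\Sigma)$, the following ways for $\frac1n(\log f_n-S_nh)$ to tend to $0$ are equivalent: \textup{(a)} uniformly; \textup{(b)} at every point; \textup{(c)} at every periodic point; \textup{(d)} after integration against each invariant probability measure.
\end{prop}
\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c) and (a)$\Rightarrow$(d). The sequence $r_n=C+\log f_n-S_nh$ is subadditive. Suppose $\sigma^pz=z$. Fekete's lemma for $j\mapsto r_{jp}(z)$, together with $r_{n+1}\le r_n+\|r_1\|_\infty$, shows that $\lambda(z)=\lim_nr_n(z)/n$ exists in $[-\infty,\infty)$ and that $p\lambda(z)\le r_p(z)$. Subadditivity also gives $\lambda(z)\le\lambda(\sigma z)$. So $\lambda$ is constant on periodic orbits, and (d)$\Rightarrow$(c).

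Now assume (c). Given $x$ and a large $n$, let $z=(uw)^\infty$ be the point attached to $u=x_1\dots x_n$, and let $p=|uw|$. Since $S_ph(z)=S_nh(x)+o(n)$, we get
\[
r_n(x)-o(n)\le p\lambda(z)\le r_p(z)\le r_n(x)+o(n),
\]
uniformly in $x$. As $\lambda(z)=0$, this proves (a).
\end{proof}

\end{document}
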